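\documentclass[oneside,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{Optimal stopping of Gauss--Markov bridges: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Azze, D'Auria, and Garc\'ia-Portugu\'es on the optimal stopping of a Gauss--Markov bridge. The theorem says that the optimal stopping boundary is locally Lipschitz before the horizon, that it is the only solution of a Volterra-type equation, and that it determines the value function through an integral formula. Brownian scaling and Wald's identity yield both the finiteness and the Lipschitz continuity of the boundary. The integral formula then follows by dominated convergence, without smooth fit or local time. Uniqueness is proved among all continuous functions.
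\end{abstract}

\section{Introduction}\label{sec:intro}

The study of Optimal Stopping Problems (OSPs) for pinned processes began with \citet{Shepp}, who maximized the mean of a stopped Brownian Bridge (BB) by rewriting it in terms of a Brownian Motion (BM). His Optimal Stopping Boundary (OSB) is explicit, as are those in the variants solved by \citet{EW}. For other bridges the OSB is generally neither explicit nor monotone. \citet{OUB} treated the Ornstein--Uhlenbeck bridge, and \citet{GMB} a general Gauss--Markov Bridge (GMB). The latter work proves that the OSB is locally Lipschitz and characterizes it by an integral equation.

That proof has several stages. Parabolic theory gives the interior smoothness of the value function, whose partial derivatives are then represented probabilistically. The OSB is shown to be finite by comparing stochastic differential equations with an explicitly solved problem. Its Lipschitz continuity is obtained by adapting the method of \citet{DS}, which approximates it by level curves through the implicit function theorem; this method is also the one used recently by \citet{Ano}. Next, the results of \citet{DP} give the $C^1$ regularity of the value function, and the change-of-variable formula of \citet{PeskirA} gives the integral equation. For uniqueness, the reader is referred to the method of \citet{PeskirB}.

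In this paper we keep the transformation to a BM and replace the stages that lead to the integral equation by two elementary arguments. The first compares the payoffs of a single, rescaled stopping time $\sigma$ from two starting points. Raising the starting level by $\delta$ reduces the advantage of waiting by at least a multiple of $\delta\,\E[\sigma]$, while moving the starting time by $\delta$ changes it by at most another multiple of $\delta\,\E[\sigma]$. The factor $\E[\sigma]$ cancels, and the OSB is finite and Lipschitz. The second argument computes the mean decrease of the value function over a short time and integrates it, which gives the integral equation. Neither argument differentiates the value function. We also prove uniqueness in full, and in a larger class. Besides standard facts on BM, the only outside result we need is the martingale property \eqref{eq:snell} of the value function.

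The ingredients have precedents. Rescaling stopping times to a fixed horizon is the device of \citet{JLL} for the time regularity of American option prices. Normalizing a payoff by the expected duration is the idea behind the index of \citet{Gittins}, and $\E[\sigma]$ also appears in the derivative bounds of \citet{DS}. Deducing a Lipschitz free boundary from a cone of monotonicity is classical \citep{Caffarelli}; see \citet{JKO} for a recent use in optimal stopping. Our second argument is a simple case of the approximation of a compensator by difference quotients \citep{Meyer}. The absolute continuity of the compensator of a Snell envelope was studied by \citet{Jacka}, and \citet{Ano} also avoids local time, by means of a weak Duhamel formula. Our uniqueness proof starts as that of \citet{PeskirB}. His method needs the gain to have non-positive drift beyond the candidate boundary, which is not among the hypotheses here. We derive this sign in an extra step, related to the reflected-process argument of \citet{KS}.

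Section~\ref{sec:GMB} describes the processes, and Section~\ref{sec:formulation} transforms their OSP into one for a BM. Section~\ref{sec:solution} solves the transformed OSP and contains the main theorem. Section~\ref{sec:original} restates the solution for the bridge, and Section~\ref{sec:conclusions} closes with some comments.

\section{Gauss--Markov bridges}\label{sec:GMB}

Fix $T>0$ and $z\in\R$. Following \citet{GMB}, we represent a GMB pinned at $(T,z)$ as
\begin{align}\label{eq:GMB}
X_t=\alpha(t)+\beta(t)\big((z-\alpha(T))\gamma(t)+Y_{\gamma(t)}\big),\quad t\in[0,T),\qquad X_T=z.
\end{align}
Here $Y$ is a BM with an arbitrary starting point, $\alpha,\beta\in C^2([0,T])$, and $\gamma\in C^2([0,T))$. We require that $\beta>0$, $\beta'<0$, and $\gamma'>0$ on $[0,T)$, that $\gamma(0)=0$, and that $\gamma(t)\to\infty$ and $\beta(t)\gamma(t)\to1$ as $t\to T$. By It\^o's formula, $X$ has volatility $\nu=\beta\sqrt{\gamma'}$ and drift $\theta(t)(\kappa(t)-X_t)$, where
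\[
\theta=-\beta'/\beta,\qquad \kappa=\alpha+\big(\alpha'+(z-\alpha(T))\beta\gamma'\big)/\theta .
\]
The sign conditions thus say that $\theta$ and $\nu$ are positive, as they are in the analysis of \citet{GMB}.

To see where \eqref{eq:GMB} comes from, write a non-degenerate Gauss--Markov process as $\alpha(t)+v(t)B_{\rho(t)}$, with $B$ a standard BM and $\rho$ increasing \citep{MM}, normalized so that $v(T)=1$. A comparison of means and covariances shows that conditioning on its values at $0$ and $T$ gives \eqref{eq:GMB}, with
\[
\beta(t)=v(t)(\rho(T)-\rho(t)),\qquad \gamma(t)=\frac{1}{\rho(T)-\rho(t)}-\frac{1}{\rho(T)-\rho(0)} .
\]

\section{Reformulation of the OSP}\label{sec:formulation}

The OSP of the bridge is
\begin{align}\label{eq:V}
V(t,x):=\sup_{t\le\tau\le T}\mathsf{E}_{t,x}[X_\tau],
\end{align}
where $\tau$ is a stopping time of $X$ and $\mathsf{E}_{t,x}$ is the mean given $X_t=x$. We compare it with
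\begin{align}\label{eq:W}
W(s,y):=\sup_{s\le\tau\le\infty}\E_{s,y}[G(\tau,Y_\tau)],\qquad G(s,y):=A(s)+a(s)y,\qquad G(\infty,\cdot):=c .
\end{align}
Under $\Pr_{s,y}$ we have $Y_u=y+B_{u-s}$ for $u\ge s$, with $B$ a standard BM, and $\tau$ is a stopping time of $Y$. We assume that
\begin{align}\label{eq:assumptions}
A,a\in C^2(\R_+),\qquad a>0,\qquad a'<0,\qquad \sup_{s\ge0}s\,a(s)<\infty,\qquad \lim_{s\to\infty}A(s)=c\in\R .
\end{align}

\begin{proposition}[Reduction to a BM]\label{pr:equivalence}\ \\
Let $a=\beta\circ\gamma^{-1}$, $A(s)=\alpha(\gamma^{-1}(s))+(z-\alpha(T))s\,a(s)$, and $c=z$. Then \eqref{eq:assumptions} holds, and $V(t,x)=W(\gamma(t),y)$ whenever $t<T$ and $x=G(\gamma(t),y)$. A stopping time $\tau$ is optimal in \eqref{eq:V} if and only if $\gamma(\tau)$ is optimal in \eqref{eq:W}, where $\gamma(T):=\infty$.
\end{proposition}

\begin{proof}
The conditions on $\alpha$, $\beta$, and $\gamma$ give \eqref{eq:assumptions}, and \eqref{eq:GMB} reads $X_t=G(\gamma(t),Y_{\gamma(t)})$. As $G(s,\cdot)$ is invertible for $s<\infty$, the map $\tau\mapsto\gamma(\tau)$ is a payoff-preserving bijection between the two sets of stopping times.
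\end{proof}

\begin{remark}\label{rm:assumptions}
Theorem 1 of \citet{GMB} is stated for the gain $a_1(s)+a_2(s)(c_0s+y)$. There $a_1$ and $a_2$ are $C^2$ and bounded together with their first two derivatives, $a_2>0>a_2'$, $a_1(s)\to c_1$, and $s\,a_2(s)\to c_2$. These hypotheses imply \eqref{eq:assumptions} for $A(s)=a_1(s)+c_0s\,a_2(s)$, $a=a_2$, and $c=c_1+c_0c_2$.
\end{remark}

\section{Solution of the transformed OSP}\label{sec:solution}

Only \eqref{eq:assumptions} is assumed in this section. For a function $F$ of time and space we abbreviate $F_u:=F(u,Y_u)$. Set
\[
H:=W-G\ge0,\qquad h(s,y):=\partial_sG(s,y)=A'(s)+a'(s)y,
\]
and let $\cD:=\{H=0\}$ and $\cC:=\{H>0\}$ be the stopping and continuation sets. Note that $h$ is strictly decreasing in $y$. Since $G$ is affine in $y$, It\^o's formula gives, for bounded stopping times $s\le\tau_1\le\tau_2$,
\begin{align}\label{eq:dynkin}
\E_{s,y}[G_{\tau_2}-G_{\tau_1}]=\E_{s,y}\Big[\int_{\tau_1}^{\tau_2}h_u\rmd u\Big].
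\end{align}

\begin{lemma}[Basic properties]\label{lm:basic}\ \\
The process $G_u$ is continuous on $[s,\infty]$, and there is a bounded function $\eta$ with $\eta(s)\to0$ as $s\to\infty$ such that
\begin{align}\label{eq:tail}
|W(s,y)-c|\le\E_{s,y}\Big[\sup_{u\ge s}|G_u-c|\Big]\le\eta(s)+a(s)|y| .
\end{align}
Moreover, $W$ is continuous, and $H(s,\cdot)$ is convex, non-increasing, and $a(s)$-Lipschitz.
\end{lemma}

\begin{proof}
The process $B_r/(1+r)$ is a time-changed BB, so it vanishes at infinity and $\sup_r|B_r|/(1+r)$ is integrable. As $(1+s)a(s)$ is bounded, the map $(s,y,r)\mapsto G(s+r,y+B_r)$ is a.s.\ continuous on $\R_+\times\R\times[0,\infty]$. The bound \eqref{eq:tail} holds with
\[
\eta(s):=\sup_{u\ge s}|A(u)-c|+\E\Big[\sup_{r\ge0}a(s+r)|B_r|\Big],
\]
which tends to zero by dominated convergence. Now write $W(s,y)=\sup_\sigma\E[G(s+\sigma,y+B_\sigma)]$, over the stopping times of $B$. Then $|W(s,y)-W(s',y')|$ is at most $\E[\sup_r|G(s+r,y+B_r)-G(s'+r,y'+B_r)|]$, which tends to zero as $(s',y')\to(s,y)$, again by dominated convergence. Finally, $H(s,\cdot)$ is a supremum of affine functions with slopes $\E[a(s+\sigma)]-a(s)\in[-a(s),0]$, where $a(\infty):=0$.
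\end{proof}

In particular, excluding infinite stopping times would not change $W$. Lemma~\ref{lm:basic} also places us in the basic setting of optimal stopping theory: a continuous value function, and a gain process that is continuous up to and including the horizon and has an integrable supremum. In that setting \citep[Section 2, in particular Corollary 2.9 and Remark 2.10]{PS}, the time $\tau^*:=\inf\{u\ge s:(u,Y_u)\in\cD\}$ is optimal and, for every bounded stopping time $\tau\ge s$,
\begin{align}\label{eq:snell}
\E_{s,y}[W_\tau]\le W(s,y)=\E_{s,y}[W_{\tau\wedge\tau^*}].
\end{align}

The next proposition is the main simplification. It obtains the finiteness and the regularity of the OSB from the same estimate.

\begin{proposition}[Finiteness and Lipschitz continuity of the OSB]\label{pr:boundary}\ \\
There is a function $b:\R_+\to\R$, Lipschitz on every compact interval, such that $\cD=\{(s,y):y\ge b(s)\}$.
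\end{proposition}

\begin{proof}
By Lemma~\ref{lm:basic}, $\cD$ has this form for $b(s):=\inf\{y:H(s,y)=0\}\in[-\infty,\infty]$. Fix $S>1$, let $s\in[0,S-1]$, and put $\ell:=S-s\in[1,S]$. From \eqref{eq:dynkin}, \eqref{eq:snell}, and $H\ge0$,
\[
H(s,y)\ge\E_{s,y}\Big[\int_s^\tau h_u\rmd u+H_S\Ind(\tau=S)\Big]
\]
for all stopping times $\tau\in[s,S]$, with equality for $\tau=\tau^*\wedge S$. By Brownian scaling, with $\tau=s+\ell\sigma$, it follows that $H(s,y)=\sup_\sigma J_\sigma(s,y)$, where
\[
J_\sigma(s,y):=\E\Big[\int_0^\sigma\ell\,h\big(s+\ell r,\,y+\sqrt{\ell}B_r\big)\rmd r+H\big(S,\,y+\sqrt{\ell}B_1\big)\Ind(\sigma=1)\Big].
\]
Here $\sigma$ ranges over the $[0,1]$-valued stopping times of $B$, a set that does not depend on $(s,y)$.

Let $\lambda:=\min_{[0,S]}|a'|>0$. Since $H(S,\cdot)$ is non-increasing and $\ell\ge1$,
\begin{align}\label{eq:space}
J_\sigma(s,y+\delta)\le J_\sigma(s,y)-\lambda\delta\,\E[\sigma],\qquad y\in\R,\ \delta\ge0 .
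\end{align}

Next, Wald's identity gives $\E[B_r^2\Ind(\sigma\ge r)]\le\E[B_{\sigma\wedge r}^2]\le\E[\sigma]$ for $r\le1$. Together with $1+|x|\le2+x^2$ and $\Pr(\sigma=1)\le\E[\sigma]$, this yields
\begin{align}\label{eq:wald}
\E\Big[\int_0^\sigma(1+|B_r|)\rmd r+(1+|B_1|)\Ind(\sigma=1)\Big]\le6\,\E[\sigma].
\end{align}
Let $|y|\le M$, and regard the two terms in $J_\sigma$ as functions of $s\in[0,S-1]$, recalling that $\ell=S-s$. Because $A',a'\in C^1([0,S])$, the integrand and its derivative are bounded by a multiple of $1+|B_r|$. Because $H(S,\cdot)$ is Lipschitz, $H(S,y+\sqrt{\ell}B_1)$ and its Lipschitz constant are bounded by a multiple of $1+|B_1|$. Hence \eqref{eq:wald} provides a constant $C_M$, independent of $\sigma$, such that
\begin{align}\label{eq:time}
|J_\sigma(s,y)|\le C_M\,\E[\sigma],\qquad |J_\sigma(s',y)-J_\sigma(s,y)|\le C_M|s'-s|\,\E[\sigma]
\end{align}
for $s,s'\in[0,S-1]$ and $|y|\le M$.

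Combine \eqref{eq:space} with the first bound in \eqref{eq:time} at $y=0$. If $y\ge C_0/\lambda$, then $J_\sigma(s,y)\le0$ for all $\sigma$. If $y<-C_0/\lambda$, then $J_\sigma(s,y)>0$ for $\sigma\equiv1$. Therefore $|b|\le C_0/\lambda$ on $[0,S-1]$.

Now take $M>C_0/\lambda$ and $L:=C_M/\lambda$. By \eqref{eq:space} and the second bound in \eqref{eq:time}, $J_\sigma(s',y+L|s'-s|)\le J_\sigma(s,y)$ for every $\sigma$. Taking suprema,
\begin{align}\label{eq:cone}
H(s',y+L|s'-s|)\le H(s,y),\qquad s,s'\in[0,S-1],\ |y|\le M .
\end{align}
At $y=b(s)$ the right-hand side vanishes, so $b(s')\le b(s)+L|s'-s|$. Exchanging $s$ and $s'$ completes the proof.
\end{proof}

We turn to the value function. The argument needs no information on $W$ at the OSB, where $Y$ spends no time.

\begin{proposition}[Integral formula for the value function]\label{pr:value}\ \\
The function $h$ is non-positive on $\cD$, and
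\begin{align}\label{eq:value}
W(s,y)=c-\E_{s,y}\Big[\int_s^\infty h_u\Ind(Y_u\ge b(u))\rmd u\Big],\qquad (s,y)\in\R_+\times\R .
\end{align}
\end{proposition}

\begin{proof}
For $\eps\in(0,1]$ let $q^\eps(s,y):=\eps^{-1}(W(s,y)-\E_{s,y}[W_{s+\eps}])$, and put $\tau:=\tau^*\wedge(s+\eps)$. If $\tau<s+\eps$, then $W_\tau=G_\tau$, so in all cases $W_\tau-W_{s+\eps}\le G_\tau-G_{s+\eps}$. By \eqref{eq:snell} and \eqref{eq:dynkin},
\[
0\le q^\eps(s,y)\le\eps^{-1}\E_{s,y}\Big[\int_\tau^{s+\eps}|h_u|\rmd u\Big]\le\E_{s,y}\Big[\sup_{s\le u\le s+1}|h_u|\;\Ind(\tau^*<s+\eps)\Big].
\]
Thus $q^\eps(s,y)\le C(1+|y|)$, uniformly in $\eps$ and locally uniformly in $s$.

If $y<b(s)$, then $\tau^*>s$ a.s., and the same bound shows that $q^\eps(s,y)\to0$ as $\eps\to0$. If $y>b(s)$, then $H$ vanishes near $(s,y)$. As it grows at most linearly, $H(s+\eps,y+x)\le Cx^4$ for small $\eps$ and all $x$. Consequently,
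\[
q^\eps(s,y)=-\eps^{-1}\E_{s,y}\Big[\int_s^{s+\eps}h_u\rmd u\Big]-\eps^{-1}\E[H(s+\eps,y+B_\eps)]\longrightarrow-h(s,y).
\]
Since $q^\eps\ge0$ and $h$ is continuous, $h\le0$ on $\cD$.

The function $w(u):=\E_{s,y}[W_u]$ is continuous. By the Markov property, for $S>s$,
\[
\E_{s,y}\Big[\int_s^Sq^\eps_u\rmd u\Big]=\int_s^S\frac{w(u)-w(u+\eps)}{\eps}\rmd u\longrightarrow w(s)-w(S).
\]
As $\Pr_{s,y}(Y_u=b(u))=0$ for $u>s$, dominated convergence on the left gives
\begin{align}\label{eq:finite}
W(s,y)=\E_{s,y}\Big[W_S-\int_s^Sh_u\Ind(Y_u\ge b(u))\rmd u\Big].
\end{align}
Let $S\to\infty$. By \eqref{eq:tail}, $|w(S)-c|\le\eta(S)+a(S)(|y|+\sqrt S)\to0$, and the integral converges monotonically.
\end{proof}

Let $\phi$ and $\bar\Phi$ denote the standard normal density and tail function. For $u>s$ and $d:=(y'-y)/\sqrt{u-s}$, define
\begin{align}\label{eq:kernel}
K(s,y,u,y'):=\E_{s,y}[h_u\Ind(Y_u\ge y')]=\big(A'(u)+a'(u)y\big)\bar\Phi(d)+a'(u)\sqrt{u-s}\,\phi(d).
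\end{align}
We can now state the main result. Integrals are understood in the Lebesgue sense.

\begin{theorem}[Solution of the transformed OSP]\label{th:main}\ \\
Assume \eqref{eq:assumptions}. The time $\inf\{u\ge s:Y_u\ge b(u)\}$ is optimal in \eqref{eq:W}, the OSB $b$ is Lipschitz on compact intervals, and
\begin{align}\label{eq:valueK}
W(s,y)=c-\int_s^\infty K(s,y,u,b(u))\rmd u .
\end{align}
Moreover, $b$ is the only continuous function $f:\R_+\to\R$ that satisfies
\begin{align}\label{eq:volterra}
G(s,f(s))=c-\int_s^\infty K(s,f(s),u,f(u))\rmd u\qquad\text{for all }s\ge0 .
\end{align}
\end{theorem}

\begin{proof}
The first assertions are Propositions~\ref{pr:boundary} and~\ref{pr:value}, and setting $y=b(s)$ in \eqref{eq:valueK} shows that $b$ solves \eqref{eq:volterra}. To prove uniqueness, let $f$ be a continuous solution and put $k(s,y):=h(s,y)\Ind(y\ge f(s))$.

\smallskip
\emph{Step 1: the candidate value function.} Under $\Pr_{0,f(0)}$, the form of $h$ gives $\E|k_u|\le|\E k_u|+2|a'(u)|\,\E|Y_u|$. The first term is integrable over $\R_+$, being the modulus of the integrand in \eqref{eq:volterra} for $s=0$. So is the second, because $\E|Y_u|\le|f(0)|+\sqrt u$ and $\int_0^\infty|a'(u)|\sqrt u\rmd u=\int_0^\infty a(u)/(2\sqrt u)\rmd u<\infty$. For $s>0$, the law $N(y,1)$ of $Y_{s+1}$ under $\Pr_{s,y}$ has a bounded density with respect to its law $N(f(0),s+1)$ under $\Pr_{0,f(0)}$. By the Markov property at $s+1$, it follows that $\E_{s,y}[\int_s^\infty|k_u|\rmd u]<\infty$. We may therefore define
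\[
U(s,y):=c-\E_{s,y}\Big[\int_s^\infty k_u\rmd u\Big]\quad\text{for }s>0,\qquad U(\infty,\cdot):=c .
\]
From now on $s>0$. Equation \eqref{eq:volterra} says that $U=G$ on the graph of $f$. The strong Markov property gives, for every stopping time $\tau\in[s,\infty]$,
\begin{align}\label{eq:U}
U(s,y)=\E_{s,y}\Big[U_\tau-\int_s^\tau k_u\rmd u\Big].
\end{align}

\emph{Step 2: $U\le W$.} Take $\tau:=\inf\{u\ge s:Y_u=f(u)\}$ in \eqref{eq:U}, so that $U_\tau=G_\tau$. If $y<f(s)$, then $k_u=0$ before $\tau$, and $U(s,y)=\E_{s,y}[G_\tau]$. If $y\ge f(s)$, then $k_u=h_u$ before $\tau$. In that case \eqref{eq:dynkin} extends to $\tau$ by dominated convergence and gives $U(s,y)=G(s,y)$. Either way, $U(s,y)$ is the payoff of a stopping time. Hence $U\le W$ and, by \eqref{eq:tail},
\begin{align}\label{eq:Utail}
|U(s,y)-c|\le\eta(s)+a(s)|y| .
\end{align}

\emph{Step 3: $U\ge G$.} Let $\psi$ be a Borel function with $|\psi(x)|\le C(1+|x|)$, and let $r\in(0,1]$. Differentiating the Gaussian density shows that $y\mapsto\E[\psi(y+B_r)]$ has the continuous derivative $\E[\psi(y+B_r)B_r]/r$, which is bounded by $2C(1+|y|)/\sqrt r$. This bound is integrable in $r$. Thus \eqref{eq:U} with $\tau=s+1$ shows that $U(s,\cdot)$ is $C^1$, and that $\partial_yU$ grows at most linearly in $y$, uniformly for bounded $s$. Since $U=G$ above $f$, we have $\partial_yU(s,f(s))=a(s)$.

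Fix $S>s$ and $y_0<f(s)$. Write $Z_u:=B_{u-s}$ and $\xi:=\min_{s\le u\le S}(f(u)-Z_u)\le f(s)$. For $y<f(s)$ let $\tau_y:=\inf\{u\ge s:y+Z_u=f(u)\}\wedge S$. If $x\le y$, the path $x+Z$ stays below $f$ before $\tau_y$, so \eqref{eq:U} gives $U(s,x)=\E[U(\tau_y,x+Z_{\tau_y})]$. Differentiate from the left at $x=y$. On $\{y\ge\xi\}$ the path $y+Z$ is on the graph of $f$ at time $\tau_y$, where $\partial_yU=a(\tau_y)\le a(s)$. On $\{y<\xi\}$ we have $\tau_y=S$. Therefore
\[
\partial_yU(s,y)\le a(s)+\E\big[\partial_yU(S,y+Z_S)\Ind(y<\xi)\big].
\]
Integrating over $y\in(y_0,f(s))$,
\[
U(s,f(s))-U(s,y_0)\le a(s)(f(s)-y_0)+\E\big[U(S,(\xi\vee y_0)+Z_S)-U(S,y_0+Z_S)\big].
\]
By \eqref{eq:Utail}, the last mean is at most $2\eta(S)+2a(S)(|y_0|+|f(s)|+\sqrt S)$, which vanishes as $S\to\infty$. Hence $U(s,y_0)\ge G(s,f(s))-a(s)(f(s)-y_0)=G(s,y_0)$.

\smallskip
\emph{Step 4: $f=b$.} Suppose that $h(s,f(s))>0$, and let $\tau$ be the exit time from a small rectangle around $(s,f(s))$ on which $h>0$. By \eqref{eq:dynkin} and \eqref{eq:U},
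\[
0=(U-G)(s,f(s))=\E_{s,f(s)}\Big[U_\tau-G_\tau+\int_s^\tau h_u\Ind(Y_u<f(u))\rmd u\Big].
\]
The right-hand side is strictly positive: $U\ge G$ and, as $f$ is continuous, $Y$ spends time below $f$ before $\tau$ with positive probability. This contradiction shows that $h\le0$ on the graph of $f$, and hence above it. That is, $k\le0$.

Now \eqref{eq:U} gives $U(s,y)\ge\E_{s,y}[U_\tau]\ge\E_{s,y}[G_\tau]$ for every $\tau$. With Step 2, we get $U=W$. In particular $W=G$ on the graph of $f$, so $f\ge b$. Subtracting \eqref{eq:value} from the definition of $U$,
\[
\E_{s,y}\Big[\int_s^\infty h_u\Ind\big(b(u)\le Y_u<f(u)\big)\rmd u\Big]=0\qquad\text{for all }s>0 .
\]
By Proposition~\ref{pr:value} and the strict monotonicity of $h$, we have $h<0$ strictly above $b$. The open set $\{(u,y):u>0,\ b(u)<y<f(u)\}$ is therefore null, and so empty. Thus $f=b$ on $(0,\infty)$, and at $0$ by continuity.
\end{proof}

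\begin{remark}
By Remark~\ref{rm:assumptions}, Theorem~\ref{th:main} contains Theorem 1 and Proposition 7 of \citet{GMB}, where uniqueness is asserted among continuous functions of bounded variation. In their notation, \eqref{eq:kernel} reads
\[
K=\big(a_1'(u)+c_0a_2(u)+a_2'(u)(c_0u+y)\big)\bar\Phi(d)+a_2'(u)\sqrt{u-s}\,\phi(d).
\]
This is the expectation that appears in their proof. The kernel displayed in the arXiv version of their theorem has an extra factor $c_0$ in the terms with $y$ and $\phi$. That is a misprint, as it would give $K=0$ for the standard BB.
\end{remark}

\begin{remark}
The $C^1$ regularity of $W$, which we did not need, follows quickly. By \eqref{eq:finite} and the first paragraph of Step 3, $W$ is differentiable in $y$. As $W$ is continuous and convex in $y$, $\partial_yW$ is jointly continuous, and $\partial_yH=0$ on $\cD$. The integrand in \eqref{eq:finite} vanishes on $\cC$, and the heat kernel is smooth away from its pole, so $W$ is smooth on $\cC$. There, \eqref{eq:cone} gives $|\partial_sH|\le L|\partial_yH|$ locally. On the OSB, \eqref{eq:cone} gives $0\le H(s',b(s))\le H(s,b(s)-L|s'-s|)=o(|s'-s|)$, so $\partial_sH=0$. Hence $\partial_sH$ exists and is continuous everywhere.
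\end{remark}

\section{Solution of the OSP for the bridge}\label{sec:original}

We return to the setting of Proposition~\ref{pr:equivalence}. For $t<u<T$ and $x=G(\gamma(t),y)$, the law of $X_u$ given $X_t=x$ is normal, with mean $m:=G(\gamma(u),y)$ and standard deviation $\varsigma:=\beta(u)\sqrt{\gamma(u)-\gamma(t)}$. Define
\begin{align*}
\mathsf{K}(t,x,u,x')&:=\mathsf{E}_{t,x}\big[\theta(u)(\kappa(u)-X_u)\Ind(X_u\ge x')\big]\\
&\phantom{:}=\theta(u)\Big((\kappa(u)-m)\,\bar\Phi\Big(\frac{x'-m}{\varsigma}\Big)-\varsigma\,\phi\Big(\frac{x'-m}{\varsigma}\Big)\Big).
\end{align*}

\begin{corollary}[Solution for a GMB]\ \\
Let $\mathsf{b}(t):=G(\gamma(t),b(\gamma(t)))$. The time $\inf\{u\in[t,T):X_u\ge\mathsf{b}(u)\}\wedge T$ is optimal in \eqref{eq:V}, the OSB $\mathsf{b}$ is Lipschitz on compact subintervals of $[0,T)$, and
\[
V(t,x)=z-\int_t^T\mathsf{K}(t,x,u,\mathsf{b}(u))\rmd u .
\]
Moreover, $\mathsf{b}$ is the only continuous function on $[0,T)$ that satisfies
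\[
\mathsf{b}(t)=z-\int_t^T\mathsf{K}(t,\mathsf{b}(t),u,\mathsf{b}(u))\rmd u\qquad\text{for all }t\in[0,T).
\]
\end{corollary}

\begin{proof}
The map $f\mapsto G(\gamma(\cdot),f(\gamma(\cdot)))$ is a bijection from $C(\R_+)$ onto $C([0,T))$ that preserves local Lipschitz continuity. The chain rule gives $\gamma'(u)h(\gamma(u),Y_{\gamma(u)})=\theta(u)(\kappa(u)-X_u)$, and $G$ is increasing in $y$. The substitution $u\mapsto\gamma(u)$ therefore turns \eqref{eq:valueK} and \eqref{eq:volterra} into the two displayed equations. The claims follow from Proposition~\ref{pr:equivalence} and Theorem~\ref{th:main}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusions}

We recovered the solution of the OSP of a GMB under weaker hypotheses than the original ones, and with uniqueness in a larger class. The regularity of the OSB comes down to \eqref{eq:wald}, which bounds the effect of a change of starting time by the same quantity, $\E[\sigma]$, that measures the effect of a change of starting level. This estimate is local in time, so no bounds on the derivatives of $A$ and $a$ at infinity are needed. The pinning of the bridge enters only through the decay of $a$ and the convergence of $A$, and the smooth-fit condition is a consequence of the integral formula rather than a step towards it.

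\end{document}
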